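\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ax}{ax}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Three-dimensional full Ericksen--Leslie model]{Global existence and non-uniqueness for three-dimensional flow of nematic liquid crystal via full Ericksen--Leslie model}
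\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hyperbolic-parabolic Ericksen--Leslie model in three space dimensions, with director inertia, general Leslie stress, and an Oseen--Frank energy whose twist constant differs from the splay and bend constants. For every smooth periodic initial state, of any size and without symmetry, we construct a global weak solution in the energy class. Its energy is nonincreasing, and it obeys the exact energy identity after an arbitrarily short time. For a dense set of finite-energy states with continuous director, there is a continuum of global solutions obeying the exact energy identity at all times. The velocities are smooth, and the directors are H\"older continuous with every exponent below one. We also treat a channel with stress-free walls and strong anchoring.
\end{abstract}

\maketitle

\section{Introduction}

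In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by a velocity $u$ and a director $n\in\Sp^2$ which solve
\begin{equation}\label{EL}
\left\{
\begin{aligned}
&\rho\dot u+\nabla P=\dv(\sigma^L-\sigma^E),&&\dv u=0,\\
&\nu\ddot n=\Lambda n-W_n-g+\dv W_p,&&|n|=1.
\end{aligned}\right.
\end{equation}
A dot, or $D_t$, denotes $\partial_t+u\cdot\nabla$. The density $\rho$ and the inertia $\nu$ are positive constants, and $P,\Lambda$ are Lagrange multipliers. The Oseen--Frank density $W(n,p)$, with $p=\nabla n$ and $p_j=\partial_jn$, is
\[
2W=K_1(\dv n)^2+K_2(n\cdot\curl n)^2+K_3|n\times\curl n|^2+(K_2+K_4)\big[\tr(\nabla n)^2-(\dv n)^2\big],
\]
where $K_1,K_2,K_3>0$ are the splay, twist and bend constants. The Ericksen stress is $\sigma^E_{ij}=\partial_in\cdot W_{p_j}$. We use the conventions $(\nabla u)_{ij}=\partial_ju_i$ and $(\dv\sigma)_i=\sum_j\partial_j\sigma_{ij}$. Let $D$ and $\omega$ be the symmetric and skew parts of $\nabla u$, and let $N=\dot n-\omega n$. Then
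\begin{gather*}
g=\gamma_1N+\gamma_2Dn,\qquad\gamma_1=\alpha_3-\alpha_2,\qquad\gamma_2=\alpha_6-\alpha_5,\\
\sigma^L=\alpha_1(n\cdot Dn)n\otimes n+\alpha_2N\otimes n+\alpha_3n\otimes N+\alpha_4D+\alpha_5Dn\otimes n+\alpha_6n\otimes Dn.
\end{gather*}
We assume Leslie's inequalities
\begin{equation}\label{Leslie}
\alpha_4>0,\quad\gamma_1>0,\quad2\alpha_1+3\alpha_4+2\alpha_5+2\alpha_6>0,\quad
4\gamma_1(2\alpha_4+\alpha_5+\alpha_6)>(\alpha_2+\alpha_3+\gamma_2)^2.
\end{equation}
They say that, for some $c>0$,
\begin{equation}\label{diss}
\sigma^L:\nabla u+g\cdot\dot n=\sigma^L:D+g\cdot N\ge c(|D|^2+|N|^2).
\end{equation}

For the parabolic model, $\nu=0$, global weak solutions are known in two dimensions \cite{HLW,WW}. In three dimensions, see \cite{LW} for a simplified model with director in a hemisphere, and \cite{La} for generalized solutions with the Oseen--Frank energy.

For $\nu>0$, the multidimensional theory mostly concerns the one-constant energy $W=\frac12|\nabla n|^2$. There classical solutions exist locally in time, and globally for small data \cite{JL,CW,HJLZ}. With unequal constants the director solves a quasilinear wave system. Chen, Huang and Liu \cite{CHL} showed that smooth one-dimensional Poiseuille flows can then form cusps, and they continued these flows as weak solutions. General Leslie coefficients were treated in \cite{CLS}, and initial-boundary value problems by Chen, Hu and Zhang \cite{CHZ}. For axisymmetric Poiseuille flow with one elastic constant, see \cite{CHX} for blow-up and \cite{CHXZ} for global weak solutions.

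All these large data results with inertia involve a single space variable. The quasilinear ones rest on the characteristic coordinates of Bressan and Zheng \cite{BZ}. Global well-posedness of \eqref{EL} itself is named as an open problem in \cite{CHZ}. The obstacle to existence is that $\sigma^E$ and $W_n$ are quadratic in $\nabla n$, while the energy law gives no compactness for $\nabla n$. In this paper we consider \eqref{EL} in three dimensions, without symmetry. We prove global existence for large smooth data, and we show that uniqueness fails in the energy class even under the exact energy identity.

\subsection{Main result}
We work on $\T^3=\R^3/\Z^3$ and assume
\begin{equation}\label{K}
K_2\ne K_1,\qquad K_2\ne K_3.
\end{equation}
This covers the usual situation in which $K_2$ is strictly the smallest constant. It puts no restriction on the pair $(K_1,K_3)$, which governs Poiseuille flow.

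A \emph{state} is a triple $y=(u,n,w)\in\cH:=L^2\times H^1\times L^2$ with $\dv u=0$, $|n|=1$ and $n\cdot w=0$. Along a flow, $w=\dot n$. The energy and the dissipation rate are
\[
E=\int_{\T^3}\Big(\frac\rho2|u|^2+\frac\nu2|w|^2+W(n,\nabla n)\Big)dx,\qquad
\cD=\int_{\T^3}(\sigma^L:D+g\cdot N)\,dx.
\]
Smooth solutions satisfy $E'=-\cD$. A smooth state is an \emph{equilibrium} if $u$ is constant, $w=0$ and $n\times(\dv W_p-W_n)=0$. An equilibrium generates the global smooth solution $(u,n(x-tu))$, so only the other states need to be considered.

Fix a smooth $\vartheta_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $0<\varepsilon<1$ put
\[
\vartheta(t)=1-\varepsilon\vartheta_0(t/\varepsilon).
\]

\begin{theorem}\label{main}
Assume \eqref{Leslie} and \eqref{K}. Let $y_0$ be any smooth state which is not an equilibrium. For every sufficiently small $\varepsilon>0$ there are global weak solutions $(u^\beta,n^\beta)$, $\beta\in[0,1]$, of \eqref{EL} with initial state $y_0$, in the sense of Definition \ref{weak}, with the following properties.
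\begin{enumerate}
\item[(i)] The state $y^\beta$ belongs to $C([0,\infty);\cH)$. Moreover $u^\beta\in C^\infty(\T^3\times[0,\infty))$, and $n^\beta\in C^\alpha(\T^3\times[0,T])$ for all $\alpha<1$ and $T<\infty$.
\item[(ii)] $E(t)+\int_0^t\vartheta\cD=E(0)$ for every $t\ge0$. In particular,
\begin{align}
E(t)+(1-\varepsilon)\int_s^t\cD&\le E(s)\qquad\text{for all }0\le s\le t,\label{ineq}\\
E(t)+\int_s^t\cD&=E(s)\qquad\text{for all }\varepsilon\le s\le t.\label{ident}
\end{align}
\item[(iii)] The solutions coincide on $[0,\varepsilon]$, where $\|y^\beta(t)-y_0\|_\cH\le C(y_0)\varepsilon$. The velocities $u^\beta$ are pairwise different on $[\varepsilon,2\varepsilon]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{Leslie} and \eqref{K}. Among the states with continuous director there is an $\cH$-dense set, each element of which is the initial state of a continuum of global weak solutions. These solutions have the regularity in Theorem \ref{main}(i), have pairwise different velocities, and satisfy $E(t)+\int_0^t\cD=E(0)$ for all $t\ge0$.
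\end{corollary}

By contrast, conservative $C^{1/2}$ solutions of the one-dimensional variational wave equation are unique \cite{BCZ}.

Our notion of solution is the distributional one, with no defect measure. The director equation is tested with the tangent fields $\psi\times n$.

\begin{definition}\label{weak}
A pair $(u,n)$ is a \emph{global weak solution} with initial state $y_0$ if the following hold.

(i) With $w=n_t+u\cdot\nabla n$, the triple $y(t)=(u,n,w)(t)$ is a state, it is weakly continuous in $\cH$ for $t\ge0$, and $y(0)=y_0$. Moreover $u\in L^2(0,T;H^1)$ for all $T$.

(ii) For all $\varphi,\psi\in C_c^\infty(\T^3\times(0,\infty);\R^3)$ with $\dv\varphi=0$,
\begin{gather*}
\iint\Big(\rho u\cdot\varphi_t+(\rho u\otimes u-\sigma^L+\sigma^E):\nabla\varphi\Big)dx\,dt=0,\\
\iint\Big(\nu(n\times w)\cdot(\psi_t+u\cdot\nabla\psi)-W_p:\nabla(\psi\times n)-(W_n+g)\cdot(\psi\times n)\Big)dx\,dt=0.
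\end{gather*}
\end{definition}

\begin{remark}
The initial state in Theorem \ref{main} is smooth, and we do not treat general finite-energy data. On $[0,\varepsilon]$ the energy decays slightly more slowly than for a classical solution, by a total amount $O(\varepsilon^2)$. We do not prove \eqref{ineq} with $\varepsilon=0$ for a prescribed initial state. The cases excluded by \eqref{K}, among them the one-constant model, are not covered.
\end{remark}

The proof has two parts. In the first part we construct a \emph{globally smooth} solution of \eqref{EL} with an additional stress $R$, which is arbitrarily small in $L^\infty_tL^1_x$, and with almost the correct energy law. The stress must also exert on the director the torque dictated by the balance of angular momentum. This constraint brings in singular integrals on $L^1$, which lose a factor $\log\lambda$ at frequency $\lambda$. We use a small friction to keep the solution regular at a length scale $\lambda^{-1}=2^{-j}$, and we increase $j$ by a fixed amount whenever this is about to fail. Each increase consumes energy at least $c/j$. The harmonic series diverges, so only finitely many increases occur.

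In the second part we replace $R$ by the Ericksen stress of high-frequency director waves, without changing the velocity. The waves are concentrated on thin moving slabs, which makes all terms linear in the waves small. Both splay and twist waves are needed to produce a general $R$. Splay waves resonate with themselves, and their resonant torque is not small. We cancel it by a second, much finer, generation of twist waves.

The second part is a convex integration scheme in the tradition of Nash \cite{Na} and De Lellis--Sz\'ekelyhidi \cite{DS}. We borrow short-time nonlinear phases from \cite{Is,BDIS}, and concentration from \cite{BV,MS}. For convex integration in another quasilinear wave system see \cite{MQ}. The two wave families, and the forcing of splay by twist, were analyzed by Al\`i and Hunter \cite{AH}. Corollary \ref{cor} is an analogue of the density of wild data for the Euler equations \cite{SW}. The modified energy in the first part resembles that of the $\alpha$-models \cite{CHOT}, and the borderline logarithm recalls \cite{BKM}. A time-dependent frequency cutoff is also used, for the Euler equations, in \cite{CZZ}.

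\subsection{Structure of this paper}
Section 2 constructs the smooth approximate solutions and does not use \eqref{K}. Section 3 removes the additional stress and proves Theorem \ref{main} and Corollary \ref{cor}. Section 4 treats the initial-boundary value problem in a channel. Throughout, $\|\cdot\|_p$ is the norm of $L^p(\T^3)$, and constants may depend on the material coefficients.

\section{Existence of smooth subsolutions with small stress}

\subsection{Subsolutions}
The saddle-splay term $L(p)=\tr p^2-(\tr p)^2$ is a null Lagrangian. For $n\in H^1$, mollification gives $\int L(\nabla n)=0$, $\dv L_p=0$ and $\sum_j\partial_j(\partial_in\cdot L_{p_j})=\partial_iL$. So $K_4$ affects neither $E$ nor Definition \ref{weak}. As in \cite{HKL} we take $K_2+K_4=K_0:=\min(K_1,K_2,K_3)$, so that
\[
2W=K_0|\nabla n|^2+(K_1-K_0)(\dv n)^2+(K_2-K_0)(n\cdot\curl n)^2+(K_3-K_0)|n\times\curl n|^2.
\]
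This formula defines a polynomial on $\R^3\times\R^{3\times3}$. It is quadratic in $p$, it satisfies $2W\ge K_0|p|^2$, and $W(Qn,QpQ^T)=W(n,p)$ for $Q\in O(3)$.

For $F\in\R^3$ let $F^\times$ be the matrix of $x\mapsto F\times x$. Define the vector $\ax\sigma$ by $F\cdot\ax\sigma=\sigma:F^\times$. Then $\ax$ vanishes exactly on symmetric matrices, $\ax(a\otimes b)=b\times a$, and $\ax F^\times=2F$. Differentiating the invariance of $W$ at $Q=I$ gives Ericksen's identity
\[
n\times W_n+\sum_j\partial_jn\times W_{p_j}=\ax\sigma^E.
\]

A \emph{smooth pair} is a smooth $(u,n)$ with $\dv u=0$ and $|n|=1$. Its residuals are
\begin{equation}\label{res}
\begin{aligned}
\cM&=\rho\dot u-\dv(\sigma^L-\sigma^E),\\
\cS&=n\times(\nu\ddot n+W_n+g-\dv W_p)=\nu D_t(n\times w)-\dv(n\times W_p)+\ax\sigma^E+n\times g,
\end{aligned}
\end{equation}
where $\dv(n\times W_p)=\sum_j\partial_j(n\times W_{p_j})$. Since $D_tW=W_n\cdot w+W_p:\nabla w-\sigma^E:\nabla u$, we have
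\begin{equation}\label{en}
E'+\cD=\int\big(\cM\cdot u+\cS\cdot(n\times w)\big)dx.
\end{equation}
We write $f\simeq f'$ if $f-f'$ is the gradient of a periodic function.

\begin{definition}
A \emph{subsolution} is a smooth pair together with a smooth matrix field $R$ such that
\[
\cM\simeq\dv R,\qquad\cS=\ax R.
\]
A \emph{piecewise subsolution} consists of subsolutions on a locally finite family of consecutive closed time intervals, whose states agree at the junctions.
\end{definition}

For a subsolution, $n\cdot\ax R=0$ and $\int u\,dx$ is constant. To convert errors into a stress, put $\mathcal Rf=\nabla\Delta^{-1}f+(\nabla\Delta^{-1}f)^T-(\dv\Delta^{-1}f)I$ for a vector field $f$ of mean zero. This matrix is symmetric, and $\dv\mathcal Rf=f$. For a matrix field $X$ and a vector field $F$ define
\begin{equation}\label{T}
\cT(X,F)=\tfrac12F^\times+\mathcal R\dv\big(X-\tfrac12F^\times\big),\quad\text{so that}\quad\dv\cT(X,F)=\dv X,\quad\ax\cT(X,F)=F.
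\end{equation}
Each component $T$ of $\cT$ is a linear combination of the identity and double Riesz transforms. We use two standard Calder\'on--Zygmund estimates \cite{St}. First, $\|T\|_{L^p\to L^p}\le C/(p-1)$ for $1<p\le2$. Second, if $a\in L^2(\R^3)$ has mean zero and is supported in a ball of radius $r$, then its periodization satisfies
\begin{equation}\label{atom}
\|Ta^{\rm per}\|_1\le Cr^{3/2}\|a\|_{L^2(\R^3)}.
\end{equation}
For $r\ge1/10$ this follows from the $L^2$ bound alone.

\begin{lemma}\label{CZ}
Let $\lambda\ge4$ and $J=(1+\lambda^{-4}\Delta^2)^{-1}$. Let $\phi$ be a function on $\T^3$ with $|\phi|\le1$ and $|\nabla\phi|\le\lambda/\log\lambda$. Then, with an absolute constant $C$,
\[
\|T(\phi J\Theta)\|_1\le C\log\lambda\,\|\Theta\|_1,\qquad
\|T(\phi\lambda^{-|\alpha|}\partial^\alpha J\Theta)\|_1\le C\|\Theta\|_1\quad(|\alpha|=1,2).
\]
\end{lemma}

\begin{proof}
The kernel of $J$ is the periodization of $\lambda^3\mathcal K(\lambda x)$, where
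\[
\mathcal K(x)=\frac{e^{-|x|/\sqrt2}\sin(|x|/\sqrt2)}{4\pi|x|}.
\]
By Minkowski's inequality and translation, it suffices to estimate $Tf^{\rm per}$ for $f(x)=\phi(x)\lambda^3(\partial^\alpha\mathcal K)(\lambda x)$, $|\alpha|\le2$. Let $f_l$ be the restriction of $f$ to $\{l\le\lambda|x|<l+1\}$. Since $\partial^\alpha\mathcal K=O(1/|x|)$ near $0$, we have $\|f_l\|_{L^2}\le C\lambda^{3/2}e^{-l/2}$. Let $\chi$ be the indicator of $\{|x|<1/\lambda\}$, normalized to have integral one. Then
\[
f=\sum_{l\ge0}\Big(f_l-\chi\int f_l\Big)+\chi\int f.
\]
By \eqref{atom} the series contributes at most $C$. Taking $p=1+1/\log\lambda$ gives $\|T\chi^{\rm per}\|_1\le C\log\lambda$. Finally $|\int f|\le C$. If $\alpha\ne0$, we may replace $\phi$ by $\phi-\phi(0)$ in this integral, and so $|\int f|\le C/\log\lambda$.
\end{proof}

The main result of this section is the following.

\begin{proposition}\label{unit}
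For every smooth state and every $\eta>0$ there is a piecewise subsolution on $[0,1]$, starting from this state, such that
\[
\|R(t)\|_1\le\eta,\qquad E(t)+\int_s^t\cD\le E(s)+\eta\qquad(0\le s\le t\le1).
\]
\end{proposition}

\subsection{A weighted energy estimate}
To preserve $|n|=1$, we use an angular velocity $\Omega\in\R^3$ and put $w=\Omega\times n$. The component $\Omega\cdot n$ is an auxiliary unknown. Let
\begin{align*}
A&=\sigma^L-\sigma^E-\rho u\otimes u,\\
B&=\dv(n\times W_p)-\ax\sigma^E-n\times g-\nu u\cdot\nabla\Omega+\nu(\Omega\cdot n)w.
\end{align*}
For a matrix field $X$ and a vector field $F$, consider the system
\begin{equation}\label{forced}
n_t+u\cdot\nabla n=\Omega\times n,\qquad\rho u_t\simeq\dv(A-X),\qquad\dv u=0,\qquad\nu\Omega_t=B+F.
\end{equation}
Write $F^\perp=F-(F\cdot n)n$. Then $n\times w=\Omega^\perp$ and $D_t(n\times w)=(D_t\Omega)^\perp-(\Omega\cdot n)w$. The sum of the first three terms of $B$ is orthogonal to $n$. Hence a solution of \eqref{forced} satisfies
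\begin{equation}\label{forcedres}
\cM\simeq-\dv X,\qquad\cS=F^\perp,\qquad\nu D_t(\Omega\cdot n)=F\cdot n.
\end{equation}

For an integer $j\ge2$, called the \emph{level}, let $\lambda=2^j$, let $J$ be as in Lemma \ref{CZ}, and set
\begin{gather*}
H=\frac\nu2\|\Omega\cdot n\|_2^2+\lambda^{-4}\int\Big(\frac\rho2|\Delta u|^2+\frac\nu2|\Delta\Omega|^2+W(n,\nabla\Delta n)\Big)dx,\\
\mathcal L=(j^{-1},\ \lambda^{-1}\nabla,\ \lambda^{-2}\nabla^2),\qquad Z=\mathcal L(\nabla u,\Omega),\qquad\Psi=\|Z\|_\infty.
\end{gather*}

\begin{lemma}\label{drift}
Let $E_*>0$ and $0<\delta\le\frac12$. At any time when a smooth solution of \eqref{forced} satisfies
\begin{equation}\label{boot}
E\le E_*+2,\qquad H\le\frac\delta j,\qquad\|\nabla^kn\|_\infty\le\frac\delta j\lambda^k\quad(k=1,2),
\end{equation}
we have
\begin{gather}
(E+H)'+\cD\le\int\big(X:J^{-1}\nabla u+F\cdot J^{-1}\Omega\big)dx+C\sqrt\delta\,\Psi,\label{dr1}\\
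\|D_t\nabla^kn\|_\infty\le C\lambda^k\Psi\qquad(k=1,2).\label{dr2}
\end{gather}
The constant $C$ depends on $E_*$, but not on $j$ or $\delta$.
\end{lemma}

\begin{proof}
Put $b=\sqrt{\delta/j}$. By the definition of $\Psi$,
\begin{equation}\label{sup}
\|(\nabla u,\Omega)\|_\infty\le j\Psi,\qquad\|\nabla^k(\nabla u,\Omega)\|_\infty\le\lambda^k\Psi\quad(k=1,2).
\end{equation}
Differentiate the equation for $n$ once or twice. The undifferentiated factors $\nabla u$ and $\Omega$ then multiply $\nabla^kn$, and $jb^2\le1$. This gives \eqref{dr2}.

Let $U,U'$ stand for components of $u$, $\Omega$ or $\nabla n$, and let $c=c(n)$ stand for a fixed polynomial. By \eqref{boot} and interpolation,
\[
\|U\|_2\le C,\quad\|\nabla U\|_2\le C\lambda\sqrt b,\quad\|\nabla^2U\|_2\le C\lambda^2b,\quad\|\nabla^kc\|_\infty\le Cb^2\lambda^k\quad(k=1,2).
\]
The product rule now gives
\begin{equation}\label{L1}
\|\Delta(cU)\|_1+\|\Delta(cUU')\|_1+\|[\Delta,c]\nabla u\|_1+\|\nabla([\Delta,c]\nabla n)\|_1\le C\lambda^2b.
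\end{equation}
For the last two terms we used the pointwise bounds
\begin{gather*}
|[\Delta,c]\nabla u|\le C\big(|\nabla n||\nabla^2u|+(|\nabla^2n|+|\nabla n|^2)|\nabla u|\big),\\
|\nabla([\Delta,c]\nabla n)|\le C\big(|\nabla n||\nabla^3n|+|\nabla^2n|^2+|\nabla n|^4\big).
\end{gather*}

By \eqref{en} and \eqref{forcedres},
\[
\Big(E+\frac\nu2\|\Omega\cdot n\|_2^2\Big)'+\cD=\int(X:\nabla u+F\cdot\Omega)\,dx.
\]
The contribution of $X$ and $F$ to the derivative of the rest of $H$ completes the integral in \eqref{dr1}. We estimate the other contributions.

\emph{Velocity.} The contribution is $-\lambda^{-4}\int\nabla\Delta u:\Delta A$. Write $A=\mathbb M(n)\nabla u+A'$, where $\mathbb M(n)\nabla u$ is the value of $\sigma^L$ at $w=0$. The terms of $A'$ have the forms $cU$ and $cUU'$. Since $\nabla\Delta u$ is traceless, \eqref{diss} gives $\mathbb M(n)\nabla\Delta u:\nabla\Delta u\ge0$. By \eqref{sup} and \eqref{L1}, the contribution is at most $Cb\Psi$.

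\emph{Angular velocity.} The contribution is $\lambda^{-4}\int\Delta\Omega\cdot\Delta B$. The terms of $B$ of the forms $cU$ and $cUU'$ give at most $Cb\Psi$. So do the terms $c\nabla u$ from $n\times g$, by \eqref{L1} and $\lambda^{-4}\|\Delta\Omega\|_2\|\nabla\Delta u\|_\infty\le Cb\Psi$. Since $\dv u=0$, the transport term gives at most
\[
C\lambda^{-4}\|\Delta\Omega\|_2\big(\|\nabla^2u\|_\infty\|\nabla\Omega\|_2+\|\nabla u\|_\infty\|\nabla^2\Omega\|_2\big)\le C(b+jb^2)\Psi.
\]
Let $p=\nabla\Delta n$. By the last bound in \eqref{L1}, the term $\dv(n\times W_p)$ gives
\begin{equation}\label{top}
-\lambda^{-4}\sum_l\int\partial_l\Delta\Omega\cdot\big(n\times W_{p_l}(n,p)\big)\,dx+O(b\Psi).
\end{equation}

\emph{Director.} We have $D_tp_l=\partial_l\Delta\Omega\times n+\mathcal E_l$, where
\[
\|\mathcal E_l\|_2\le C\sum_{k=0}^2\|\nabla^k(\nabla u,\Omega)\|_\infty\|\nabla^{3-k}n\|_2\le C\lambda^2(1+jb)\Psi.
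\]
In the derivative of $\lambda^{-4}\int W(n,p)$, the term $\partial_l\Delta\Omega\times n$ cancels the integral in \eqref{top}. The terms $\mathcal E_l$ give at most $C(b+jb^2)\Psi$, and $W_n(n,p)\cdot w$ gives at most $Cjb^2\Psi$.

Since $b+jb^2\le2\sqrt\delta$, this proves \eqref{dr1}.
\end{proof}

\subsection{Existence on a unit time interval}

\begin{proof}[Proof of Proposition \ref{unit}]
Let $E_*>0$ bound the initial energy. We choose constants $\mu,\delta,\kappa\in(0,\frac12]$ and an integer $j_0$ below, in this order, depending only on $E_*$ and $\eta$. Call a smooth state \emph{resolved at level $j$} if $E\le E_*$ and, with $\Omega=n\times w$,
\[
H\le\frac{\kappa\delta}j,\qquad\|\nabla^kn\|_\infty\le\frac\delta{2j}\lambda^k\quad(k=1,2).
\]
The initial state is resolved at every sufficiently high level.

\emph{Step 1. A Galerkin system with friction.} Start at a time $t_0<1$ from a state resolved at level $j$, with $\Omega(t_0)=n\times w$. For a large integer $q$ let
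\[
\Psi_q=\Big(\int(q^{-2}+|Z|^2)^qdx\Big)^{1/(2q)},\qquad\Theta=\Psi_q^{1-2q}(q^{-2}+|Z|^2)^{q-1}Z.
\]
Thus $\Theta$ is the gradient of the convex functional $Z\mapsto\Psi_q$. H\"older's inequality and convexity give
\begin{equation}\label{Theta}
\|\Theta\|_1\le1,\qquad\int\Theta\cdot Z\,dx\ge\|Z\|_{2q}-\frac1q.
\end{equation}
Put $(X_0,F_0)=-\mu J\mathcal L^*\Theta$. Let $\Pi_M$ be the projection on the Fourier modes of size at most $M$, and let $\mathbb P$ be the Leray projection. We solve
\begin{equation}\label{gal}
n_t+u\cdot\nabla n=\Omega\times n,\qquad\rho u_t=\mathbb P\Pi_M\dv(A-X_0),\qquad\nu\Omega_t=\Pi_M(B+F_0).
\end{equation}
The data are not truncated, so $(u,\Omega)$ moves in a finite-dimensional affine space of smooth fields. Let $\Phi$ be the flow of $u$. Changing variables in the integrals that define the Fourier coefficients turns \eqref{gal} into a smooth ordinary differential equation for $(u,\Omega)$ and $(\Phi,n\circ\Phi)\in C^2$. Its unique solution is smooth in $(x,t)$, has $|n|=1$, and persists while $\|u\|_2+\|\Omega\|_2$ is bounded. Let $t_1\in(t_0,1]$ be the first time at which one of the inequalities \eqref{boot} becomes an equality, or $t_1=1$ if there is no such time.

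\emph{Step 2. The stress is small.} System \eqref{gal} is \eqref{forced} with
\[
X=X_0+(I-\Pi_M)(A-X_0),\qquad F=F_0-(I-\Pi_M)(B+F_0).
\]
On $[t_0,t_1]$ the triple $(u,\Omega,n)$ is bounded in $H^2\times H^2\times H^3$, so $A$ and $B$ are bounded in $H^1$. The Fourier coefficients of $(X_0,F_0)$ at frequency $\xi$ are $O((1+|\xi|)^{-2})$, so this pair is bounded in $H^{1/4}$. These bounds depend on $j$, but not on $M$ or $q$. Hence $(X-X_0,F-F_0)\to0$ in $L^2$ as $M\to\infty$, uniformly in $t$ and $q$.

By \eqref{forcedres}, we obtain a subsolution with $R=\cT(-X,F^\perp)$. Lemma \ref{CZ} applies with $\phi=1$ and with $\phi$ an entry of $I-n\otimes n$. The factor $j^{-1}$ in $\mathcal L$ compensates for $\log\lambda$. Thus $\|R\|_1\le C\mu+o(1)$, with $C$ absolute. Fix $\mu$ with $C\mu\le\eta/2$. Then $\|R\|_1\le\eta$ for large $M$.

\emph{Step 3. Stopping consumes energy.} The pair $(I-\Pi_M)(u,\Omega)$ is constant in time and tends to zero in every Sobolev space. So the integral in \eqref{dr1} equals $-\mu\int\Theta\cdot Z+o(1)$ as $M\to\infty$, uniformly in $t$ and $q$. For fixed $M$, the fields $Z$ allowed by \eqref{boot} lie in a compact subset of $C(\T^3)$. On this set $\|Z\|_{2q}\to\Psi$ uniformly, by Dini's theorem.

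Fix $\delta\le\eta/4$ such that $C\sqrt\delta\le\mu/2$ in \eqref{dr1}. Take $M$ large, and then $q$ large. By \eqref{Theta},
\begin{equation}\label{step}
(E+H)(t)+\int_s^t\Big(\cD+\frac\mu2\Psi\Big)\le(E+H)(s)+\frac{\kappa\delta}j\qquad(t_0\le s\le t\le t_1).
\end{equation}
In particular $E\le E_*+1$. If $t_1<1$, then either $H(t_1)=\delta/j$, or one of the quantities $\lambda^{-k}\|\nabla^kn\|_\infty$ has grown by at least $\delta/(2j)$. In the second case \eqref{dr2} gives $\int_{t_0}^{t_1}\Psi\ge c\delta/j$, with $c=c(E_*)>0$. Fix $\kappa=\frac13\min(1,c\mu/2)$. In both cases \eqref{step} yields
\begin{equation}\label{drop}
E(t_1)+\int_{t_0}^{t_1}\cD\le E(t_0)-\frac{\kappa\delta}j.
\end{equation}

\emph{Step 4. Restarting.} If $t_1<1$, replace $\Omega(t_1)$ by $\Omega^\perp(t_1)=n\times w$. This does not change the state. By \eqref{boot}, $\|\Delta\Omega^\perp\|_2\le C\lambda^2\sqrt{\delta/j}$. So the new value of $H$ is at most $C\delta/j$ at level $j$, and at most $16^{-j_0}C\delta/j$ at level $j+j_0$. Fix $j_0$ with
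\[
C(1+j_0)16^{-j_0}\le\kappa,\qquad(1+j_0)2^{-j_0}\le\tfrac12.
\]
Then the state at time $t_1$ is resolved at level $j+j_0$, and we repeat the construction.

Since $\sum_l(j+lj_0)^{-1}=\infty$ and $E\ge0$, inequality \eqref{drop} shows that time $1$ is reached after finitely many steps. The function $E(t)+\int_0^t\cD$ increases by at most $2\delta$ on any part of one step, by \eqref{step}. It decreases across each complete step before the last, by \eqref{drop}. So it increases by at most $4\delta\le\eta$ on any interval.
\end{proof}

\subsection{Global existence of strict subsolutions}
Put $\gamma=\gamma_1/\nu$ and $\Gamma(t)=\gamma\int_0^t\vartheta$. We will see that high-frequency waves of energy $m$ dissipate at the rate $\gamma m$. We therefore define the \emph{reserve} $m(t)$ of a subsolution on $[0,\infty)$ by
\begin{equation}\label{m}
m(t)+\gamma\int_0^t\vartheta m=E(0)-E(t)-\int_0^t\vartheta\cD.
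\end{equation}
Equivalently,
\begin{equation}\label{m2}
m(0)=0,\qquad(e^\Gamma m)'=-e^\Gamma(E'+\vartheta\cD).
\end{equation}
The reserve depends linearly and causally on $(E,\cD)$. Suppose $E$ and $\cD$ are changed by at most $\eta$, and only on a compact interval $I\subset(0,\infty)$. Integrating \eqref{m2} by parts, we find that
\begin{equation}\label{stab}
m(t)\ \text{ changes by at most }\ C_I\,\eta\,e^{-\Gamma(t)}\mathbf 1_{\{t\ge\min I\}}.
\end{equation}
Given $c_0>0$, we call a subsolution on $[0,\infty)$ \emph{strict} if
\begin{equation}\label{strict}
\inf_{t\ge s}e^{\Gamma(t)}\big(c_0m(t)-\|R(t)\|_1\big)>0\qquad\text{for every }s>0.
\end{equation}

\begin{proposition}\label{global}
Let $c_0>0$, and let $y_0$ be a smooth state which is not an equilibrium. For all small $\varepsilon$ there is a strict subsolution starting from $y_0$. On $[0,\varepsilon]$ it satisfies $m\le C\varepsilon^2$ and $\|y-y_0\|_\cH\le C\varepsilon$, with $C=C(y_0)$.
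\end{proposition}

\begin{proof}
\emph{The interval $[0,\varepsilon]$.} System \eqref{forced} with $X=0$, $F=0$ and $\Omega(0)=n_0\times w_0$ recursively determines a formal power series in $t$ with smooth coefficients. Let $u$ and $\Omega$ be its Taylor polynomials of degree five, and let $n$ solve the first equation of \eqref{forced} exactly. Then $\int u$ is constant, and $\cM,\cS=O(t^5)$ uniformly in $x$. With $R=\cT(\nabla\Delta^{-1}\cM,\cS)$ we get a subsolution on $[0,1]$, independent of $\varepsilon$, such that $\|R\|_1\le Ct^5$ and $|E'+\cD|\le Ct^5$.

We claim that $\cD(t)\ge ct^2$ for small $t$. By \eqref{diss}, $\cD\ge c(\|\nabla u\|_2^2+\|w\|_2^2)$. The claim is clear if $\cD(0)>0$. Otherwise $u_0$ is constant and $w_0=0$. Then $\cS(0)=0$ gives $\nu n\times w_t=n\times(\dv W_p-W_n)\not\equiv0$ at $t=0$, and the claim follows.

Now \eqref{m2} reads $(e^\Gamma m)'=e^\Gamma\big((1-\vartheta)\cD+O(t^5)\big)$. For small $\varepsilon$ and $0<t\le\varepsilon$, we obtain
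\[
c\varepsilon t^3\le m(t)\le C\varepsilon^2,\qquad\|R(t)\|_1<c_0m(t).
\]

\emph{Later times.} Continue on $[\varepsilon+l,\varepsilon+l+1]$, $l=0,1,\dots$, by Proposition \ref{unit} with $\eta=\eta_l$. Let $V=E+\int_0^t\cD$ and $a=\varepsilon+l$. For $a\le t\le a+1$,
\[
\int_a^te^\Gamma dV=e^{\Gamma(a)}(V(t)-V(a))+\int_a^t(V(t)-V(s))\,de^{\Gamma(s)}\le\eta_le^{\Gamma(t)}.
\]
Choose the $\eta_l$ so that $\sum_l\eta_le^{\Gamma(\varepsilon+l+1)}$ is sufficiently small compared with $m(\varepsilon)$. By \eqref{m2}, the resulting piecewise subsolution satisfies \eqref{strict}, with both one-sided values of $R$ at the junctions.

\emph{Smoothing the junctions.} At a junction, $u,n,n_t$ and all their space derivatives are continuous. Let $\chi(t)\in[0,1]$ be a cutoff equal to $1$ near this junction and supported away from the others. For a field $f$ put $f_h=(1-\chi)f+\chi\,\varpi_h*f$, where $\varpi_h\ge0$ is a mollifier in time. Consider the pair $(u_h,n_h/|n_h|)$. Its state converges to the original one, uniformly with all space derivatives, as $h\to0$.

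The residuals are affine functions of $(u_t,n_{tt})$ whose coefficients are continuous across the junction. Hence the residuals of the new pair are $\cM_h+f$ and $\cS_h+F$, where $f,F\to0$ uniformly and $\int f\,dx=0$. We take the stress $R_h+\cT(\nabla\Delta^{-1}f,F)$. Here $R_h(t)$ is an average of values of $R$ at times within $h$ of $t$. By \eqref{stab}, the infimum in \eqref{strict} with $s=\varepsilon/2$ decreases by an arbitrarily small amount. We treat the junctions successively, with sufficiently small summable losses, leaving $[0,\varepsilon/2]$ unchanged.
\end{proof}

\section{Existence of weak solutions}

From now on we assume \eqref{K}.

\subsection{Splay and twist waves}
For $n\in\Sp^2$ and $i=1,2$ let
\[
G_i=G_i(n)=K_iI+(K_3-K_i)n\otimes n.
\]
Call $\zeta\in\R^3$ \emph{oblique} to $n$ if $\zeta\cdot n\ne0$ and $\zeta^\perp\ne0$. For such $\zeta$ put
\[
r^1=\frac{\zeta^\perp}{|\zeta^\perp|},\qquad r^2=n\times r^1,\qquad c^i=\zeta\cdot G_i\zeta=K_i|\zeta^\perp|^2+K_3(\zeta\cdot n)^2.
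\]
Superscripts on $r$ and $c$ are labels: $1$ for splay and $2$ for twist. For $r\perp n$,
\begin{equation}\label{acoustic}
2W(n,r\otimes\zeta)=K_1(r\cdot\zeta)^2+K_2(r\cdot n\times\zeta)^2+K_3(n\cdot\zeta)^2|r|^2=\sum_{i=1,2}c^i(r\cdot r^i)^2.
\end{equation}
Since $\sigma^E(n,r\otimes\zeta)=\zeta\otimes\nabla_\zeta[W(n,r\otimes\zeta)]$, with $r$ held fixed, we get
\begin{equation}\label{wavestress}
\sigma^E(n,r^i\otimes\zeta)=\zeta\otimes G_i\zeta,\qquad\ax(\zeta\otimes G_i\zeta)=(K_3-K_i)(\zeta\cdot n)|\zeta^\perp|\,r^2.
\end{equation}
We also need the vector $d=K_3(\zeta\cdot n)r^1-K_2|\zeta^\perp|n$. It satisfies
\begin{equation}\label{d}
(d\otimes G_2d)\zeta=0,\qquad\ax(d\otimes G_2d)=\varkappa\,r^2,\qquad\varkappa=K_2K_3(K_2-K_3)(\zeta\cdot n)|\zeta^\perp|\ne0.
\end{equation}

\begin{lemma}\label{geom}
{\rm(a)} If $n\cdot\ax R=0$, then $R=S_1G_1+S_2G_2$, with symmetric matrices $S_1,S_2$ depending linearly on $R$ and smoothly on $n$.

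{\rm(b)} Fix $i\in\{1,2\}$. There are $s_0>0$, disjoint finite sets $\Xi_0,\Xi_1\subset\Z^3$ whose union consists of pairwise nonparallel vectors, and smooth functions $b_\xi(n,S)$ of $n\in\Sp^2$ and symmetric $S$ with $|S|\le s_0$, such that
\[
\sum_{\xi\in\Xi_l}b_\xi(n,S)^2\,\xi\otimes\xi=G_i(n)^{-1}-S\qquad(l=0,1).
\]
Moreover, $\xi$ is oblique to $n$ on the support of $b_\xi$.
\end{lemma}

\begin{proof}
(a) Take
\[
v=\frac{(K_3R^Tn-K_2Rn)^\perp}{K_3(K_1-K_2)},\qquad S_1=v\otimes n+n\otimes v,\qquad S_2=(R-S_1G_1)G_2^{-1}.
\]
In a frame with $n=e_3$, the hypothesis says $R_{12}=R_{21}$. The choice of $v$ gives $R_{a3}/K_3-v_a=(R_{3a}-K_1v_a)/K_2$ for $a=1,2$. So $S_2$ is symmetric.

(b) Fix $\bar n$ and consider the six vectors $\xi=G_i(\bar n)^{-1/2}(e_a\pm e_b)$, $a<b$. The matrices $\xi\otimes\xi$ form a basis of the symmetric matrices, in which $G_i(\bar n)^{-1}$ has positive coordinates. This property is open. So we may take the six vectors oblique to $\bar n$, and the coordinates of $G_i(n)^{-1}-S$ stay positive for $n$ near $\bar n$ and $S$ small. Cover $\Sp^2$ by finitely many such neighborhoods, on which obliqueness also persists, and take a subordinate partition $\sum\psi_k^2=1$. Perturb the finitely many vectors slightly, in two different ways, to pairwise distinct rational directions, and rescale them to be integral. Let $b_\xi$ be $\psi_k(n)$ times the square root of the corresponding coordinate.
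\end{proof}

We use the same $s_0$ for $i=1,2$.

\subsection{Adding one family of waves}
A tilde marks quantities computed from the pair $(u,\tilde n)$.

\begin{lemma}\label{wave}
Let $(u,n)$ be a smooth pair, let $i\in\{1,2\}$, and let $\chi\in C_c^\infty((0,\infty);[0,1])$. For $t$ near $\supp\chi$, let $S$ be a smooth symmetric matrix field and $\varrho$ a smooth positive function with $|S|\le s_0\varrho$. Put
\[
e(t)=\int\big(3\varrho-\tr(SG_i(n))\big)\,dx.
\]
For all $\eta>0$ and $\alpha<1$ there are a smooth director $\tilde n$, smooth fields $X,F$, and a smooth symmetric matrix field $S'$ such that
\begin{equation}\label{w1}
\tilde\cM-\cM\simeq\dv(Y+X),\qquad\tilde\cS-\cS=\ax Y+F,\qquad Y=\chi^2\big(S'G_2(\tilde n)-SG_i(n)\big).
\end{equation}
The fields $\tilde n-n$, $X$ and $F$ vanish for $t\notin\supp\chi$, and $\|\tilde n-n\|_{C^\alpha_{x,t}}\le\eta$. For every $t$,
\begin{gather}
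\|X\|_{3/2}+\|F\|_{3/2}+|\tilde E-E-\chi^2e|+|\tilde\cD-\cD-\gamma\chi^2e|\le\eta,\label{w2}\\
\|\tilde y-y\|_\cH^2\le C\chi^2e+\eta.\label{w3}
\end{gather}
If $i=2$, then $S'=0$. If $i=1$, then $\|S'(t)\|_1\le C\|\varrho(t)\|_1$ for $t\in\supp\chi$. The constant $C$ depends only on the material coefficients.
\end{lemma}

\begin{proof}
We choose a small time step $\tau$, then a small width $\iota$, and then a large integer $\lambda$.

\emph{Step 1. Phases and amplitudes.} Take $\chi_l\in C_c^\infty((l\tau,(l+2)\tau))$ with $\sum_l\chi_l^2=1$, and keep the finitely many $l$ whose intervals meet $\supp\chi$. For $k=(l,\xi)$ with $\xi\in\Xi_{l\bmod2}$, solve the eikonal equation
\begin{equation}\label{eik}
\sqrt\nu\,\dot\phi_k=\big(\nabla\phi_k\cdot G_i(n)\nabla\phi_k\big)^{1/2}\quad\text{on }[l\tau,(l+2)\tau],\qquad\phi_k(x,l\tau)=\xi\cdot x.
\end{equation}
For small $\tau$, the method of characteristics gives a smooth solution. The function $\phi_k-\xi\cdot x$ is periodic, and $\zeta_k:=\nabla\phi_k=\xi+O(\tau)$. We call $k$ \emph{active} when $t\in\supp\chi_l$, and all sums below run over active indices. Put
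\[
\bar a_k=\chi_l\sqrt\varrho\,b_\xi(n,S/\varrho),\qquad a_k=\chi\bar a_k.
\]
Lemma \ref{geom}(b) gives
\begin{equation}\label{mean}
\sum_ka_k^2\,\zeta_k\otimes G_i\zeta_k=\chi^2(\varrho I-SG_i)+O(\tau).
\end{equation}
For small $\tau$, the pair $(n,\zeta_k)$ stays, on $\supp\bar a_k$, in a compact set of oblique pairs that depends only on $K_1,K_2,K_3$. Let $r_k^1,r_k^2,c_k^1,c_k^2,d_k,\varkappa_k$ be the associated quantities.

Two different active indices have everywhere nonparallel gradients $\zeta_k,\zeta_{k'}$. Hence, for continuous $h(x,t,s,s')$ of period one in $s$ and $s'$,
\begin{equation}\label{avg}
\int h(x,t,\lambda\phi_k,\lambda\phi_{k'})\,dx\longrightarrow\int\!\!\int_0^1\!\!\int_0^1h\,ds\,ds'\,dx\qquad(\lambda\to\infty),
\end{equation}
uniformly in $t$. To see this, approximate $h$ by a trigonometric polynomial in $(s,s')$ with smooth coefficients, and integrate by parts in $x$.

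\emph{Step 2. The profile.} Fix $f_0\in C_c^\infty(0,1)$ with $\int(f_0')^2=1$. Let $f$ be the function of period one equal to $\iota^{1/2}f_0(s/\iota)$ on $[0,1]$. On this interval,
\begin{equation}\label{prof}
\int(f')^2=1,\quad\int|ff''|\le C,\quad\|f'\|_{L^{3/2}}\le C\iota^{1/6},\quad\|f\|_{L^{3/2}}\|f''\|_{L^{3/2}}\le C\iota^{1/3}.
\end{equation}
Write $f_k,f_k',f_k''$ for $f,f',f''$ evaluated at $\lambda\phi_k$. We denote by $\mathcal N$ any field that vanishes for $t\notin\supp\chi$ and satisfies
\[
|\mathcal N|\le C'\tau+C_\tau\Big(\sum_k|f_k'|+\sum_{k\ne k'}\big(|f_k'f_{k'}'|+|f_kf_{k'}''|\big)\Big)+\frac{C_{\tau,\iota}}\lambda.
\]
These three constants may depend on the data of the lemma and on the indicated parameters. By \eqref{avg} and \eqref{prof}, $\sup_t\|\mathcal N\|_{3/2}$ is as small as we wish when $\tau,\iota,\lambda$ are chosen in order.

\emph{Step 3. The perturbation.} Define
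\[
z=\frac1\lambda\sum_ka_kf_kr_k^i+\frac1{\lambda^2}\sum_kh_k(x,t,\lambda\phi_k)\,r_k^1,\qquad\tilde n=\frac{n+z}{|n+z|}.
\]
The smooth functions $h_k(x,t,s)$ are chosen in Step 5. They are periodic in $s$, independent of $\lambda$, and supported in $\supp a_k$. Write $O_*(\lambda^{-a})$ for a field whose derivatives of each order $b$ are $O(\lambda^{b-a})$, for fixed $\tau$ and $\iota$. Since $z\perp n$,
\[
\tilde n=n+z-\tfrac12|z|^2n+O_*(\lambda^{-3}).
\]
Thus $\|\tilde n-n\|_{C^\alpha}=O(\lambda^{\alpha-1})$. With $\partial=(\partial_t,\nabla)$,
\begin{equation}\label{dn}
\partial\tilde n=\partial n+\sum_ka_kf_k'\,r_k^i\otimes\partial\phi_k+\lambda^{-1}U+O_*(\lambda^{-2}),
\end{equation}
where
\[
U=\sum_k\big(f_k\,\partial(a_kr_k^i)+\partial_sh_k\,r_k^1\otimes\partial\phi_k\big)-\sum_{k,k'}a_ka_{k'}f_kf_{k'}'\,(r_k^i\cdot r_{k'}^i)\,n\otimes\partial\phi_{k'}.
\]
The fields $\sigma^L$ and $g$ are affine in $\partial n$, and $\sigma^E$ is quadratic. So \eqref{wavestress} gives
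\begin{equation}\label{stress}
\tilde\sigma^L-\sigma^L=\mathcal N,\qquad\tilde n\times\tilde g-n\times g=\mathcal N,\qquad\tilde\sigma^E-\sigma^E=\sum_ka_k^2(f_k')^2\,\zeta_k\otimes G_i\zeta_k+\mathcal N.
\end{equation}
Likewise, by \eqref{acoustic} and \eqref{eik}, each of $\nu|w|^2$ and $2W$ changes by $\sum_ka_k^2(f_k')^2c_k^i+\mathcal N$. The only part of the dissipation density that is quadratic in $\partial n$ is $\gamma_1|w|^2$. Moreover,
\[
|\tilde w-w|^2+|\nabla(\tilde n-n)|^2\le C\sum_ka_k^2(f_k')^2c_k^i+\mathcal N.
\]
By \eqref{avg} and the trace of \eqref{mean}, $\int\sum_ka_k^2(f_k')^2c_k^i\,dx\to\chi^2e+O(\tau)$. This proves \eqref{w3} and the estimates for $E$ and $\cD$ in \eqref{w2}.

\emph{Step 4. The director residual.} By \eqref{res},
\[
\cS=\sum_{a=0}^3\partial_a\mathcal J^a(n,\partial n)+\ax\sigma^E+n\times g,
\]
where $\mathcal J^0=\nu n\times w$ and $\mathcal J^a=\nu u_a\,n\times w-n\times W_{p_a}$ for $a=1,2,3$. These fluxes are polynomial in $n$ and linear in $\partial n$. Let $\mathcal J_n^a$ be the derivative in the first argument. By \eqref{dn},
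\begin{equation}\label{flux}
\begin{aligned}
\mathcal J^a(\tilde n,\partial\tilde n)={}&\mathcal J^a(n,\partial n)+\sum_ka_kf_k'\,\mathcal J^a(n,r_k^i\otimes\partial\phi_k)+\lambda^{-1}\mathcal J^a(n,U)\\
&+\lambda^{-1}\mathcal J_n^a\Big(n,\ \partial n+\sum_{k'}a_{k'}f_{k'}'\,r_{k'}^i\otimes\partial\phi_{k'}\Big)\sum_ka_kf_kr_k^i+O_*(\lambda^{-2}).
\end{aligned}
\end{equation}
At a fixed $(x,t)$, define for $v,r\in\R^3$
\[
\mathcal B_k(v,r)=\sum_a\partial_a\phi_k\,\mathcal J^a(v,r\otimes\partial\phi_k)=v\times\big(c_k^i\,r-\nabla_r[W(v,r\otimes\zeta_k)]\big).
\]
Here we used $\nu\dot\phi_k^2=c_k^i$. By \eqref{acoustic},
\[
\mathcal B_k(n,r_k^i)=0,\qquad\mathcal B_k(n,r_k^1)=(c_k^i-c_k^1)\,r_k^2.
\]
Take the space-time divergence of \eqref{flux}. The term of order $\lambda$ is $\lambda\sum_ka_kf_k''\mathcal B_k(n,r_k^i)=0$. At order one, the terms linear in $f_k'$ and the products with $k\ne k'$ are of type $\mathcal N$. What remains of the change in $\sum_a\partial_a\mathcal J^a$ is
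\[
\sum_k\Big((c_k^i-c_k^1)\,\partial_s^2h_k\,r_k^2+a_k^2\,(ff')'(\lambda\phi_k)\,V_k\Big),\qquad
V_k=\frac d{d\theta}\Big|_{\theta=0}\mathcal B_k(n+\theta r_k^i,\ r_k^i-\theta n).
\]

We claim that $V_k$ is parallel to $r_k^2$. Let $Q$ be the reflection across the plane spanned by $n$ and $\zeta_k$. The invariance of $W$ gives $\mathcal B_k(Qv,Qr)=-Q\mathcal B_k(v,r)$. Let $\mathbf b(\theta)$ be the vector differentiated in the definition of $V_k$. If $i=1$, then $Qr_k^i=r_k^i$ and $Q\mathbf b(\theta)=-\mathbf b(\theta)$. If $i=2$, then $Qr_k^i=-r_k^i$ and $Q\mathbf b(\theta)=\mathbf b(-\theta)$. In both cases $QV_k=-V_k$, which proves the claim.

In view of \eqref{wavestress}, we can now define a scalar $q_k(x,t,s)$ by
\[
q_k\,r_k^2=(ff')'(s)\,V_k+\big(f'(s)^2-1\big)\ax(\zeta_k\otimes G_i\zeta_k).
\]
It has mean zero in $s$. The vector $V_k$ depends only on $(n,\zeta_k)$, so $\int_0^1|q_k|\,ds\le C$ by \eqref{prof}. Together with \eqref{stress} and \eqref{mean}, we have shown that
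\begin{equation}\label{Snew}
\tilde\cS-\cS=-\ax(\chi^2SG_i)+\sum_k\big(a_k^2q_k+(c_k^i-c_k^1)\partial_s^2h_k\big)(x,t,\lambda\phi_k)\,r_k^2+\mathcal N.
\end{equation}

\emph{Step 5. The oscillating torque.} If $i=2$, then $c_k^2-c_k^1=(K_2-K_1)|\zeta_k^\perp|^2\ne0$. Let $h_k$ be the periodic solution of mean zero of $(c_k^2-c_k^1)\partial_s^2h_k=-a_k^2q_k$, and put $S'=0$. The sum in \eqref{Snew} then vanishes.

If $i=1$, the torque is resonant. Put $h_k=0$ and
\[
S'=\sum_k\frac{\bar a_k^2}{\varkappa_k}\,q_k(x,t,\lambda\phi_k)\,d_k\otimes d_k.
\]
By \eqref{d}, the sum in \eqref{Snew} equals $\ax(\chi^2S'G_2(n))$. By \eqref{avg}, $\|S'\|_1\le C\|\varrho\|_1$ on $\supp\chi$ for large $\lambda$. Since $S'$ is bounded independently of $\lambda$, we have $\chi^2S'(G_2(n)-G_2(\tilde n))=\mathcal N$. In both cases $\tilde\cS-\cS=\ax Y+\mathcal N$.

\emph{Step 6. The momentum residual.} By \eqref{stress} and \eqref{mean},
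\[
\tilde\cM-\cM\simeq\dv\Big(Y+\sum_k\Sigma_k(x,t,\lambda\phi_k)+\mathcal N\Big),
\]
where
\[
\Sigma_k=a_k^2\Big(\big((f')^2-1\big)\zeta_k\otimes G_i\zeta_k-\mathbf 1_{\{i=1\}}\frac{q_k}{\varkappa_k}\,d_k\otimes G_2d_k-\big((f')^2-1\big)c_k^iI\Big).
\]
The last term may be included because it contributes a gradient. Each $\Sigma_k$ has mean zero in $s$, and $\Sigma_k\zeta_k=0$ by \eqref{d}. Choose $v(x,t,s)$, periodic and of mean zero in $s$, with $\partial_sv=\dv_x\Sigma_k$, and let $\Sigma'=v\otimes\zeta_k/|\zeta_k|^2$. Then
\[
\dv[\Sigma_k(x,t,\lambda\phi_k)]=(\partial_sv)(x,t,\lambda\phi_k)=\frac1\lambda\dv[\Sigma'(x,t,\lambda\phi_k)]-\frac1\lambda(\dv_x\Sigma')(x,t,\lambda\phi_k).
\]
The last term is $O(1/\lambda)$ and has spatial mean zero. Applying $\nabla\Delta^{-1}$, which is bounded on $L^\infty$, shows that it too is the divergence of a field of size $O(1/\lambda)$. Hence $\tilde\cM-\cM\simeq\dv(Y+\mathcal N)$. This proves \eqref{w1} and the rest of \eqref{w2}.
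\end{proof}

\subsection{The iteration}

\begin{proposition}\label{iter}
There is $c_0>0$, depending only on the material coefficients, with the following property. Let $(u,n,R)$ be a strict subsolution with reserve $m$, let $\chi\in C_c^\infty((0,\infty);[0,1])$, and let $\eta>0$ and $\alpha<1$. Then there is a strict subsolution $(u,\tilde n,\tilde R)$, equal to the given one for $t\notin\supp\chi$, such that
\[
\tilde m\le\big(1-\tfrac12\chi^2+\eta\big)m,\qquad\|\tilde y(t)-y(t)\|_\cH^2\le Cm(t),\qquad\|\tilde n-n\|_{C^\alpha_{x,t}}\le\eta.
\]
The constant $C$ depends only on the material coefficients.
\end{proposition}

\begin{proof}
For $t>0$ the function $m$ is smooth and positive, and $\|R\|_1\le c_0m$. Write $R=S_1G_1(n)+S_2G_2(n)$ by Lemma \ref{geom}(a). Apply Lemma \ref{wave} with
\[
i=1,\qquad S=S_1,\qquad\varrho=s_0^{-1}\big(|S_1|^2+c_0^2m^2\big)^{1/2}.
\]
We obtain a director $n'$, a field $S'$ and a function $e_1$, with $e_1+\|S'\|_1\le Cc_0m$ on $\supp\chi$. Apply the lemma again, to the pair $(u,n')$, with
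\[
i=2,\qquad S=S_2+S',\qquad\varrho=s_0^{-1}\big(|S|^2+c_0^2m^2\big)^{1/2}+\varrho_0(t).
\]
We choose $\varrho_0$ so that the corresponding function $e_2$ satisfies $e_1+e_2=m/2$. On $\supp\chi$ this gives $3\varrho_0\ge m/2-C_1c_0m$, with a material constant $C_1$. Fix $c_0=1/(4C_1)$. Then $\varrho_0>0$ near $\supp\chi$, so the second application is allowed. Let $\tilde n$ be the resulting director.

The two fields $Y$ in \eqref{w1} add up to $-\chi^2R+Y'$, where $Y'=\chi^2S_2(G_2(n)-G_2(n'))$ is uniformly as small as we wish. Let $X$ and $F$ be the sums of the errors in the two applications, and put
\[
\tilde R=(1-\chi^2)R+Y'+\cT(X,F).
\]
By \eqref{T}, $(u,\tilde n,\tilde R)$ is a subsolution. For any $\eta'>0$ we can arrange that
\[
\|\tilde R-(1-\chi^2)R\|_1+\big|\tilde E-E-\tfrac12\chi^2m\big|+\big|\tilde\cD-\cD-\tfrac\gamma2\chi^2m\big|\le\eta'
\]
and $\|\tilde y-y\|_\cH^2\le Cm+\eta'$. The left sides vanish for $t\notin\supp\chi$. Let $t_1=\min\supp\chi$. By \eqref{m} and \eqref{stab},
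\[
\big|\tilde m-(1-\tfrac12\chi^2)m\big|\le C_\chi\eta'e^{-\Gamma}\mathbf 1_{\{t\ge t_1\}}.
\]
After enlarging $C_\chi$, it follows that
\[
c_0\tilde m-\|\tilde R\|_1\ge\tfrac12\big(c_0m-\|R\|_1\big)-C_\chi\eta'e^{-\Gamma}\mathbf 1_{\{t\ge t_1\}}.
\]
By \eqref{strict}, both $e^\Gamma m$ and $e^\Gamma(c_0m-\|R\|_1)$ have positive lower bounds on $[t_1,\infty)$. All the assertions follow for small $\eta'$.
\end{proof}

\subsection{Convergence and the energy identity}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c_0$ from Proposition \ref{iter}, and let $(u,n^{(0)},R^{(0)})$ be the strict subsolution of Proposition \ref{global}. For $l\ge0$ let $I_l=[2^{-l},2^l]$, and take a cutoff equal to $1$ on $I_l$ and supported in $I_{l+1}$. Apply Proposition \ref{iter} with this cutoff, with $\eta=2^{-l-3}$ and with $\alpha=1-2^{-l-1}$, to pass from the $l$-th subsolution to the next. The velocity never changes.

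For $t>0$ let $l(t)$ be the least $l\ge0$ with $t\in I_{l+1}$. The steps $l<l(t)$ do not change the state at time $t$. Each step multiplies the reserve at time $t$ by at most $1+2^{-l-3}$, and each step $l>l(t)$ multiplies it by at most $5/8$. Hence
\[
m^{(l)}(t)\le C(5/8)^{l-l(t)}m^{(0)}(t)\qquad(l\ge l(t)),
\]
and therefore
\begin{equation}\label{sum}
\sum_l\|y^{(l+1)}(t)-y^{(l)}(t)\|_\cH\le C\sqrt{m^{(0)}(t)}.
\end{equation}
The series converges uniformly on compact subsets of $(0,\infty)$. Since $m^{(0)}(t)\to0$ as $t\to0$, the states converge in $C([0,T];\cH)$ for every $T$. The limit $y=(u,n,w)$ satisfies $y(0)=y_0$. Also $n^{(l)}\to n$ in $C^\alpha(\T^3\times[0,T])$ for every $\alpha<1$.

We have $\|R^{(l)}\|_1\le c_0m^{(l)}\to0$ locally uniformly on $(0,\infty)$. The directors converge uniformly, and $\nabla n^{(l)}$ and $w^{(l)}$ converge strongly in $L^2$. So every term in Definition \ref{weak} passes to the limit, and $(u,n)$ is a global weak solution with property (i). The functions $E$ and $\cD$ converge as well. The left side of \eqref{m} tends to zero by dominated convergence, which gives (ii). The estimate in (iii) follows from \eqref{sum} and Proposition \ref{global}.

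To obtain a family of solutions, take a nonzero $v\in C_c^\infty(\T^3\times(\varepsilon,2\varepsilon);\R^3)$ with $\dv v=0$ and $\int v\,dx=0$. Put $u^\beta=u+\beta v$ for $\beta\in[0,1]$. The residuals of $(u^\beta,n^{(0)})$ differ from those of $(u,n^{(0)})$ by smooth fields $f^\beta,F^\beta$ with $\int f^\beta dx=0$. So this pair is a subsolution with stress $R^{(0)}+\cT(\nabla\Delta^{-1}f^\beta,F^\beta)$. If $v$ is small, \eqref{stab} shows that \eqref{strict} holds uniformly in $\beta$.

We run the iteration for all $\beta$ at once. At each stage the data depend smoothly on $\beta$ in a compact interval, so the same cutoffs and parameters $\tau,\iota,\lambda$ serve for all $\beta$. With these fixed, the construction is causal: the phases \eqref{eik} and the reserve \eqref{m2} are found forward in time, and all other operations are local in time. Hence the limits coincide on $[0,\varepsilon]$. Their velocities are the $u^\beta$, which proves (iii).
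\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A state with continuous director is a limit in $\cH$ of smooth states: mollify, normalize $n$, and project $w$ onto $n^\perp$. After a small change of $u$, these are not equilibria. Apply Theorem \ref{main} to such a smooth state $y_0$. The state $y^\beta(\varepsilon)$ is independent of $\beta$, has a continuous director, and is within $C(y_0)\varepsilon$ of $y_0$. By \eqref{ident}, the solutions $t\mapsto y^\beta(t+\varepsilon)$ have the required properties.
\end{proof}

\section{The problem with stress-free boundary conditions}

Consider the channel $\mathcal C=(0,\frac12)\times\T^2$. On the walls we impose impermeability, zero shear stress, and strong anchoring in the normal direction:
\begin{equation}\label{BC}
u\cdot e_1=0,\qquad e_1\times(\sigma^L-\sigma^E)e_1=0,\qquad n=\pm e_1.
\end{equation}
Weak solutions are defined as in Definition \ref{weak}, with integrals over $\mathcal C$. The test fields are now smooth up to the walls, where $\varphi\cdot e_1=0$ and $\psi=0$. This encodes the stress condition. The other two conditions in \eqref{BC} are imposed on the traces.

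Let $Q=\operatorname{diag}(-1,1,1)$, and define the reflection of a state on $\T^3$ by
\[
(u,n,w)^*(x)=(Qu,\,-Qn,\,-Qw)(Qx).
\]
A state on $\mathcal C$ is \emph{compatible} if it is the restriction of a smooth state with $y^*=y$. For example, every smooth state equal to $(0,\pm e_1,0)$ near each wall is compatible.

\begin{theorem}
Assume \eqref{Leslie} and \eqref{K}. For every compatible initial state which is not an equilibrium, the conclusions of Theorem \ref{main} hold for the initial-boundary value problem \eqref{EL}, \eqref{BC} in $\mathcal C$.
\end{theorem}

\begin{proof}
We repeat the proof on $\T^3$ with symmetric fields. Matrix fields are reflected by $R^*(x)=QR(Qx)Q$, and the axial fields $\Omega,\cS,F$ by $F^*(x)=-QF(Qx)$. The system is invariant under $O(3)$ and under $n\mapsto-n$. So the residuals, the map $\cT$, the decomposition in Lemma \ref{geom}(a), and all constructions in Section 2 commute with the reflection. For \eqref{gal} this uses uniqueness. Thus Proposition \ref{global} gives a symmetric subsolution. We also choose the field $v$ in the proof of Theorem \ref{main} symmetric.

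Only Lemma \ref{wave} needs a change. Its data $u,n,S,\varrho$ are now symmetric. Before choosing $\tau$, fix $\psi_0(x_1)\in C_c^\infty((0,\frac12);[0,1])$ equal to $1$ outside a set of measure $\ell$, and multiply each $\bar a_k$ by $\psi_0$. Construct $\tilde n$ and $S'$ in $\mathcal C$ as before, and extend them by reflection. The perturbation and its reflection have disjoint supports, so their contributions to the residuals, to $E$ and to $\cD$ add. The only new error is the part of $\chi^2(\varrho I-SG_i)$ in \eqref{mean} that is lost near the walls. It is $O(\ell^{2/3})$ in $L^{3/2}$, and it changes the increments of $E$ and $\cD$ by $O(\ell)$. For small $\ell$, the lemma therefore holds with symmetric $\tilde n,S',X,F$.

The iteration now gives symmetric weak solutions on $\T^3$. Since $u$ and $n$ are continuous, symmetry forces $u\cdot e_1=0$ and $n=\pm e_1$ on the walls. A divergence-free test field on $\overline{\mathcal C}$ that is tangent to the walls extends by reflection to a Lipschitz divergence-free field on $\T^3$. A test field $\psi$ vanishing on the walls extends by zero to a Lipschitz field. Such fields are admissible in Definition \ref{weak}, by mollification and dominated convergence. By symmetry, the momentum integral, the energy and the dissipation over $\T^3$ are twice those over $\mathcal C$. This proves the theorem.
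\end{proof}

\end{document}
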